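# Coherence for Effects and Resources: Freyd Bicategories, Strong Pseudomonads and Linear Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a programming language is interpreted in a bicategory, each equation between programs becomes an invertible 2-cell, and two derivations of one equation need not give the same 2-cell. We determine what happens for higher-order languages with effects and resources, in bicategories and in all higher dimensions.

For call-by-value with sequential effects there is no ambiguity. The free closed Freyd ∞-category, and the free model of the monadic metalanguage, are the ordinary syntactic models. Hence all diagrams of structural 2-cells commute in closed Freyd bicategories, and for strong pseudomonads, over symmetric monoidal or cartesian values. For intuitionistic linear logic with $\otimes$, $I$, $\multimap$ and $!$, the free model has dimension exactly two. Its mapping spaces are explicit groupoids of nets, and every finite group is the symmetry group of a proof. With additive products there is no bound on the dimension: the homotopy groups of the space of proofs of $!I\vdash\top\otimes(I\mathbin{\&}I)$ are the stable homotopy groups of spheres.

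## 1 Introduction

The categorical semantics of call-by-value rests on a universal property. Programs, taken modulo the β-, η- and sequencing laws, form the free closed Freyd category [21] or, in Moggi's presentation, the free cartesian closed category with a strong monad [26]. To give a semantics it is enough to exhibit one of these structures.

Many models built from spans, profunctors or games are bicategories (see e.g. [8, 24]). Paquet and Saville introduced Freyd bicategories [28] and strong pseudomonads [29] to describe effects in such models. They anticipate an internal language resembling fine-grain call-by-value, with rewrites between terms [28, §5]. This raises a basic question. An equation between programs has many derivations, and each denotes a 2-cell. Are these 2-cells equal? If so, the ordinary syntax can be used unchanged. If not, we need to know which 2-cells there are.

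In this paper we answer this question, and the corresponding one for the models of linear logic from which many of these bicategories come. We work with ∞-categories, where the problem is to compute the mapping spaces of a free model. Points of such a space are programs, and paths are derivations of equations.

### 1.1 Effects, resources and symmetry

Let $x$ be a reusable command, and consider the program $x();x()$. If effects are sequential, the two calls are distinguished by their order. If effects commute, as they do in linear logic, then exchanging the calls is a derivation of

$$x();x()\;=\;x();x().$$

This derivation is not the identity. We shall see that, for multiplicative and exponential types, such permutations of calls account for all the higher structure. Additive products change the picture, because a call can then be moved into both components of a pair, or absorbed by $\top$.

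### 1.2 Coherence theorems

Coherence for closed categories goes back to Kelly and Mac Lane [19], and the description of free categories by proof nets is developed in [4]. One dimension higher, there are coherence theorems for tricategories [12] and symmetric monoidal bicategories [13]. Paquet and Saville obtain a form of coherence for strong pseudomonads by presenting them as internal pseudomonads [29], and Femić [6] obtains coherent premonoidal structure from double categories. These two-dimensional results do not involve function types.

The closest earlier work is that of Fiore and Saville [9]. They use normalization-by-evaluation to show that a free cartesian closed bicategory has at most one 2-cell between parallel 1-cells. Uemura [31] extends their method to ∞-type theories. Both treat pure calculi with cartesian contexts, whose normal forms are trees and form a set. Models of linear logic in ∞-categories are studied in [14]. To our knowledge, the free models with effects or exponentials have not been computed before, even in dimension two.

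### 1.3 Contributions and outline

We prove three results.

1. **Linear logic (Theorem 8).** The mapping spaces of the free linear/non-linear adjunction of ∞-categories are the groupoids of nets defined in Section 2. The same theorem computes the free model of commutative effects.
2. **Call-by-value (Theorems 13 and 15).** For any signature of effectful operations, with linear or cartesian values, the free closed Freyd ∞-category and the free monadic model are ordinary. The corresponding bicategorical structures are coherent.
3. **Additives (Theorem 16).** In the free linear/non-linear adjunction with finite products, the space of proofs of $!I\vdash\top\otimes(I\mathbin{\&}I)$ is $\Omega^\infty\mathbb S$, where $\mathbb S$ is the sphere spectrum.

The proof of Theorem 8, in Section 3, follows the pattern of normalization by gluing [1, 7, 9, 31]; for gluing in linear logic see [15]. The new step is to glue over diagrams of let-bindings rather than renamings. Normal forms over such diagrams turn out to be groupoid-indexed colimits of representable presheaves. This follows from a unique factorization (Lemma 7), which is a form of Hughes's fully lazy lambda lifting [16]. For effects we use the idea of threading a linear token through a program, due to Jeffrey [17] and developed by Møgelberg and Staton [25].

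**Conventions.** We use the standard theory of ∞-categories [22, 23]. Groupoids are regarded as spaces, and an ∞-category is *ordinary* if its mapping spaces are discrete.

The presheaves $\mathcal{PA}$ on a symmetric monoidal ∞-category $\mathcal A$ carry the Day tensor. It preserves colimits in each variable, and is cartesian if $\mathcal A$ is. The Yoneda embedding $y$, and left Kan extension $i_!$ along a symmetric monoidal functor $i$, are symmetric monoidal, naturally in $\mathcal A$ [23, §4.8.1].

For a groupoid $K$, a *$K$-family* of morphisms of $\mathcal A$ is a morphism of $\mathrm{Fun}(K,\mathcal A)$. An equation $f_n\simeq g_n$ between families always asserts a homotopy in $\mathrm{Fun}(K,\mathcal A)$, not just a pointwise one. Such a homotopy can be chosen independently on each component of $K$.

## 2 Linear/non-linear models and nets

**Definition 1.** A *base* $\mathcal B$ is a symmetric monoidal functor $F:\mathcal B^c\to\mathcal B^\ell$ of ∞-categories, where $\mathcal B^c$ is cartesian. Morphisms of bases are commutative squares. We write $\mathcal B(A,B)$ for mapping spaces in the linear part $\mathcal B^\ell$. There are two kinds of *function object*:

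- $A\multimap B\in\mathcal B^\ell$ represents $\mathcal B(-\otimes A,B)$;
- $A\Rightarrow B\in\mathcal B^c$ represents $\mathcal B(F(-)\otimes A,B)$.

A base with all function objects is a linear/non-linear adjunction [3, 14], with ${!A}=F(I\Rightarrow A)$. We do not require $\mathcal B^c$ to be closed, and we often leave $F$ implicit.

A *type* $A,B,\dots$ is a finite list of *primes*, and the empty list is written $I$. The *linear* primes are the linear atoms and the expressions $A\multimap B$. The *copyable* primes are the copyable atoms and the expressions $A\Rightarrow B$. A type is copyable if all its entries are.

**Definition 2.** A *signature* is a set of primes closed under subformulas, together with a set of constants $c:A\to B$ between types made from these primes. A *head* $h$ is a function prime $A_h\multimap B_h$ or $A_h\Rightarrow B_h$, or a constant $A_h\to B_h$. We put $\Theta_h=(h)$ for a prime and $\Theta_h=I$ for a constant.

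A *model* is a base with an object for each prime, in $\mathcal B^c$ or $\mathcal B^\ell$ as appropriate, and a morphism

$$e_h:\Theta_h\otimes A_h\to B_h$$

for each head. Here a list denotes the tensor product of its entries. If $h$ is a prime, $e_h$ must exhibit it as the corresponding function object.

**Lemma 3.** *Every signature has an initial model $\mathcal F$, and every object of $\mathcal F$ is equivalent to a type.*

*Proof.* The ∞-category of bases is a pullback of presentable ∞-categories along accessible right adjoints, so it is presentable [22, 5.5.3.18]. We may therefore adjoin objects and morphisms to a base freely. Let $\mathcal B_0$ be freely generated by the primes and the $e_h$.

For a function prime $h$, form $\mathcal B_1$ by adjoining to $\mathcal B_0$ an object $Z$ of the same sort as $h$ and a morphism $Z\otimes A_h\to B_h$. Form $\mathcal B_2$ by adjoining $Z$ and a morphism $Z\to h$. Composition with $e_h$ defines $\mathcal B_1\to\mathcal B_2$. A base under $\mathcal B_0$ is a model precisely when it is local for all these maps. So models form a reflective subcategory [22, 5.5.4.15], which has an initial object.

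The full sub-base of $\mathcal F$ on the types is a model. Its inclusion has a section by initiality, so is an equivalence. ∎

By restricting to types we see that $\mathcal F$ also maps to large, locally small models. If the signature contains all primes on its atoms, then $\mathcal F$ is the free linear/non-linear adjunction. If it contains just those built from copyable atoms and $\Rightarrow$, then $\mathcal F$ is the free model of call-by-value with commutative effects.

### 2.1 Diagrams

A *context* is a finite set labelled by primes. We regard types as contexts, and write $+$ for disjoint union. An *alphabet* is a groupoid $\Sigma$ with two functors, $\mathrm{in}$ and $\mathrm{out}$, to the groupoid of contexts.

**Definition 4.** A *diagram* $g:\Gamma\to\Delta$ over $\Sigma$ consists of a finite set of *nodes* $v$, labels $\sigma_v\in\Sigma$, and a label-preserving function

$$w:\ \Delta+\sum_v\mathrm{in}\,\sigma_v\ \longrightarrow\ \Gamma+\sum_v\mathrm{out}\,\sigma_v .$$

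Elements $z$ of the codomain are *variables*, and elements of $w^{-1}(z)$ are *uses* of $z$. Each linear variable must have exactly one use, and the relation "$v'$ uses an output of $v$" must have no cycles. This relation generates the *dependency order* on nodes.

An isomorphism of diagrams is a bijection of nodes, with isomorphisms between corresponding labels, that commutes with $w$. Isomorphisms over given bijections of the source and target are defined in the same way.

A diagram is thus a collection of let-bindings, ordered only by data flow. Diagrams compose by substitution and are tensored by disjoint union. They form a symmetric monoidal ∞-category $\mathcal D(\Sigma)$ whose mapping spaces are the groupoids of diagrams. Let $\mathbf{Ren}$ be the category of copyable contexts and diagrams without nodes, and let $\mathcal R(\Sigma)$ be the base $\mathbf{Ren}\to\mathcal D(\Sigma)$.

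**Proposition 5.** *$\mathcal R(\varnothing)$ is the free base on the set of primes. The base $\mathcal R(\Sigma)$ is obtained from it by freely adjoining the $\Sigma$-family of one-node diagrams $\sigma:\mathrm{in}\,\sigma\to\mathrm{out}\,\sigma$.*

This is a homotopical version of the Joyal–Street theorem [18], with copyable wires. The proof is in Appendix A.

### 2.2 Nets

We next define values in which each free variable occurs once. The surrounding diagram will record which occurrences are shared.

**Definition 6.** For an alphabet $\Sigma$ and a type $A$, we define a groupoid $K_A(\Sigma)$ of *generic values*, with a functor $\mathrm{fv}$ to contexts, by recursion on $A$.

- For an atom, $K$ is a point and $\mathrm{fv}$ is one variable labelled by that atom.
- For a list, $K$ is the product of the groupoids of its entries, and $\mathrm{fv}$ is the sum.
- For $A\multimap B$ and $A\Rightarrow B$, an object is a triple $m=(\Gamma,n,g)$. Here $n\in K_B(\Sigma)$, and $g:\Gamma+A\to\mathrm{fv}\,n$ is a diagram that uses each variable of $\Gamma$ exactly once. We put $\mathrm{fv}\,m=\Gamma$. Morphisms are compatible isomorphisms of the three components which fix $A$. There is one further condition in each case:
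  - for $A\multimap B$, every node of $g$ *depends on $A$*, meaning that it uses a variable of $A$ or an output of a node that depends on $A$;
  - for $A\Rightarrow B$, the context $\Gamma$ is copyable.

Now put $\Sigma^0=\varnothing$ and $\Sigma^{k+1}=\coprod_hK_{A_h}(\Sigma^k)$, where $h$ ranges over heads and

$$\mathrm{in}(h,n)=\Theta_h+\mathrm{fv}\,n,\qquad \mathrm{out}(h,n)=B_h .$$

By induction, $\Sigma^k$ is a union of components of $\Sigma^{k+1}$. Let $\Sigma^\infty$ be the union, and write $K^k_A=K_A(\Sigma^k)$ and $K_A=K_A(\Sigma^\infty)=\bigcup_kK_A^k$.

A *net* from $\Delta$ to $B$ is a pair $(f,n)$, where $n\in K_B$ and $f:\Delta\to\mathrm{fv}\,n$ is a diagram over $\Sigma^\infty$. Nets and their isomorphisms fixing $\Delta$ form a groupoid $\mathrm{Net}(\Delta,B)$. For copyable $\Delta$ and $B$, we write $\mathrm{Net}^c(\Delta,B)$ for the nets in which $f$ has no nodes.

A node labelled $(h,n)$ is read as $\mathsf{let}\ \vec z=h(n)$, and a triple $(\Gamma,n,g)$ as $\lambda A.\,\mathsf{let}\ g\ \mathsf{in}\ n$. The condition for $\multimap$ says that bindings have been floated out of linear abstractions as far as possible.

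**Lemma 7 (Lambda lifting).** *The assignment $(f,(\Gamma,n,g))\mapsto(g\circ(f+A),\,n)$ defines equivalences of groupoids*

$$\mathrm{Net}(\Delta,A\multimap B)\simeq\mathrm{Net}(\Delta+A,B),\qquad \mathrm{Net}^c(\Delta,A\Rightarrow B)\simeq\mathrm{Net}(\Delta+A,B),$$

*where $\Delta$ is copyable in the second case.*

*Proof.* Let $(d,n)$ be a net from $\Delta+A$ to $B$. In the first case, call a node of $d$ *inner* if it depends on $A$, and *outer* otherwise. In the second case, call every node inner. A variable is outer if it lies in $\Delta$ or is an output of an outer node. Outer nodes use only outer variables.

Let $\Gamma$ be the set of those uses of outer variables which lie in an inner node or in $\mathrm{fv}\,n$. The outer nodes form a diagram $f:\Delta\to\Gamma$, by restricting $w$. The inner nodes form a diagram $g:\Gamma+A\to\mathrm{fv}\,n$, in which each element of $\Gamma$ is now a variable with that single use. Then $(\Gamma,n,g)$ is a generic value, and $d\cong g\circ(f+A)$.

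Conversely, in any composite $g\circ(f+A)$ of the stated form, the inner nodes are exactly those of $g$. The set of uses just described is in canonical bijection with $\Gamma$, because $g$ uses each variable of $\Gamma$ once. Both constructions, and these identifications, commute with isomorphisms. ∎

**Theorem 8.** *For every signature, the mapping spaces of the initial model are*

$$\mathcal F(A,B)\simeq\mathrm{Net}(A,B),\qquad \mathcal F^c(X,Y)\simeq\mathrm{Net}^c(X,Y),$$

*for all types $A,B$ and copyable types $X,Y$.*

A net has finitely many nodes and variables, counting nested ones, so its automorphism group is finite. Thus $\mathcal F$ is a base of bicategories with finitely many 2-cells between any two 1-cells, and these 2-cells are the isomorphisms of nets.

### 2.3 Examples of nets

**Repeated calls.** A net from ${!I}=(I\Rightarrow I)$ to $I$ is a finite set of nodes $x()$, if there are no constants. Hence

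$$\mathcal F(!I,I)\simeq\coprod_{n\ge0}B\mathfrak S_n .$$

In particular, the exchange in Section 1.1 is not the identity, either in linear logic or for commutative effects.

**Graphs.** Let $a$ be a linear atom and $X=(I\Rightarrow a)$. Take variables $\nu:I\Rightarrow X$ and $\epsilon:(X,X)\Rightarrow I$. A finite directed graph determines a net from this context to $I$. It has a node $z=\nu()$ for each vertex $z$, and a node $\epsilon(\lambda.z(),\lambda.z'())$ for each edge $z\to z'$. The automorphisms of the net are those of the graph. Every finite group is the automorphism group of a finite graph [10]. So every finite group is the automorphism group of a proof of the single sequent

$$!!a,\ \ !(!a\otimes{!a}\multimap I)\ \vdash\ I .$$

## 3 Normalization

### 3.1 The glued base

Let $i:\mathcal R\to\mathcal B$ be a morphism of small bases. Its *gluing* $\mathcal G$ is the comma base of $i_!:\mathcal{PR}\to\mathcal{PB}$ and $y:\mathcal B\to\mathcal{PB}$. It is a pullback of the arrow base of $\mathcal{PB}$, and comes with morphisms of bases

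$$|-|:\mathcal G\to\mathcal{PR},\qquad p:\mathcal G\to\mathcal B .$$

Write $NB=\mathcal B(i-,B)$. An object $W$ of $\mathcal G$ amounts to a map $|W|\to NpW$, and

$$\mathcal G(U,W)\simeq\mathrm{Map}(|U|,|W|)\times_{\mathrm{Map}(|U|,NpW)}\mathcal B(pU,pW).\tag{1}$$

The equivalence $i_!y\simeq yi$ gives a morphism $\iota:\mathcal R\to\mathcal G$ with $p\iota=i$ and $|\iota-|=y$. We say that a family $t_n:\iota\Gamma_n\to U$ *presents* $U$ if it exhibits $|U|$ as $\operatorname{colim}_ny\Gamma_n$. All of this applies to the cartesian parts too.

**Lemma 9.**

1. *We have $|W|\simeq\mathcal G(\iota-,W)$, and the map $|W|\to NpW$ is given by applying $p$.*
2. *If $pU\multimap pW$ exists, then $U\multimap W$ exists and is preserved by $p$. The same holds for $\Rightarrow$ and for finite products. Finite products are also preserved by $|-|$.*
3. *Let $t_n$ present $U$. Given $e:pU\to pW$ and a family $f_n:\iota\Gamma_n\to W$ with $pf_n\simeq e\circ pt_n$, there is $\tilde e:U\to W$ with $p\tilde e\simeq e$ and $\tilde e\circ t_n\simeq f_n$.*

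*Proof.* (1) For $U=\iota\Gamma$, the right-hand map in the pullback (1) is an equivalence by the Yoneda lemma.

(2) Write $P=|U|$, $A=pU$, $B=pW$ and $C=A\multimap B$. The composite $i_!(NC\otimes P)\to yC\otimes yA\to yB$ transposes to a map $NC\to[P,NB]$. Let $V$ be the object over $C$ with

$$|V|=[P,|W|]\times_{[P,NB]}NC .$$

By equation (1), the pullback square defines a morphism $V\otimes U\to W$ over evaluation. For every $Z$ it identifies $\mathcal G(Z,V)$ with $\mathcal G(Z\otimes U,W)$, since pasting of pullbacks identifies both with

$$\mathrm{Map}(|Z|\otimes P,|W|)\times_{\mathrm{Map}(|Z|\otimes P,NB)}\mathcal B(pZ\otimes A,B).$$

For $\Rightarrow$, replace $[P,-]$ by the right adjoint of $F_!(-)\otimes P$. Products are computed componentwise, because $N$ preserves them.

(3) We have $\mathrm{Map}(|U|,Q)\simeq\lim_nQ(\Gamma_n)$ for every presheaf $Q$. By part 1, the given data therefore form a point of the pullback in equation (1). ∎

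### 3.2 Interpreting nets

Write $\mathcal R^k=\mathcal R(\Sigma^k)$ and $\mathcal R=\mathcal R(\Sigma^\infty)$. We construct $i:\mathcal R\to\mathcal F$ in stages. On $\mathcal R^0$ it sends each prime to itself.

Given $i$ on $\mathcal R^k$, define $K^k_A$-families $[\![n]\!]:i(\mathrm{fv}\,n)\to A$ by recursion on $A$. Take the identity for an atom and the tensor product for a list. For a function prime, let $[\![(\Gamma,n,g)]\!]$ be the transpose of $[\![n]\!]\circ ig$. Here and below, morphisms associated with a copyable type lie in the cartesian part.

By Proposition 5, we may extend $i$ to $\mathcal R^{k+1}$ by prescribing

$$i(h,n)\simeq e_h\circ(1\otimes[\![n]\!])\tag{2}$$

on the new components of the alphabet. By the same proposition, $\mathcal R$ is the colimit of the $\mathcal R^k$. So we obtain $i$, and (2) holds for the whole $K_{A_h}$-family.

Let $\mathcal G$ be the gluing of $i$. Define objects $A^+$ of $\mathcal G$ lying over $A$ by

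$$a^+=\iota a\ \text{ for an atom }a,\qquad (A\multimap B)^+=\iota A\multimap B^+,\qquad(A\Rightarrow B)^+=\iota A\Rightarrow B^+,$$

with tensor products for lists. Define families $\langle n\rangle:\iota(\mathrm{fv}\,n)\to A^+$ by the recursion used for $[\![n]\!]$, with $\iota$ in place of $i$. Then $p\langle n\rangle\simeq[\![n]\!]$.

**Lemma 10.** *The $K_B$-family $\langle n\rangle$ presents $B^+$. Equivalently,*

$$(f,n)\longmapsto\langle n\rangle\circ\iota f$$

*is an equivalence $\mathrm{Net}(\Delta,B)\simeq\mathcal G(\iota\Delta,B^+)$ for each $\Delta$. For copyable types the same holds in the cartesian part, with $\mathrm{Net}^c$.*

*Proof.* The two statements agree by Lemma 9(1), because $\operatorname{colim}_ny(\mathrm{fv}\,n)$ has value $\mathrm{Net}(\Delta,B)$ at $\Delta$.

We use induction on the type. Atoms are immediate. Presenting families are closed under $\otimes$ and $F$, since the Day tensor and $F_!$ preserve representables and colimits. This deals with lists.

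For $A\multimap B$, compose the stated map with the uncurrying equivalence

$$\mathcal G(\iota\Delta,\iota A\multimap B^+)\simeq\mathcal G(\iota(\Delta+A),B^+).$$

The composite sends $(f,(\Gamma,n,g))$ to $\langle n\rangle\circ\iota(g\circ(f+A))$. It is an equivalence by Lemma 7 and the inductive hypothesis. The case of $\Rightarrow$ uses the second equivalence of Lemma 7. ∎

The family $1\otimes\langle n\rangle$ presents $\iota\Theta_h\otimes A_h^+$. So (2) and Lemma 9(3) give morphisms

$$\mathrm{app}_h:\iota\Theta_h\otimes A_h^+\to\iota B_h,\qquad p(\mathrm{app}_h)\simeq e_h,\qquad \mathrm{app}_h\circ(1\otimes\langle n\rangle)\simeq\iota(h,n).\tag{3}$$

### 3.3 Proof of Theorem 8

By Lemma 10, it suffices to show that $p:\mathcal G(\iota A,B^+)\to\mathcal F(A,B)$ is an equivalence. The argument for the cartesian part is identical.

**Every morphism has a normal form.** Interpret each type $A$ by an object $A^\circ$ of $\mathcal G$ over $A$. Put $a^\circ=\iota a$ for atoms, and otherwise use the tensor and function objects of $\mathcal G$. We define

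$$\iota A\xrightarrow{\ u_A\ }A^\circ\xrightarrow{\ q_A\ }A^+$$

by recursion. They are identities for atoms and tensor products for lists. For a function prime $h$, the maps $u_h$ and $q_h$ are the respective transposes of

$$u_{B_h}\circ\mathrm{app}_h\circ(1\otimes q_{A_h})\qquad\text{and}\qquad q_{B_h}\circ\mathrm{ev}\circ(1\otimes u_{A_h}).$$

By induction, $pu_A$ and $pq_A$ are homotopic to identities. Interpret a constant $c:A\to B$ by $u_B\circ\mathrm{app}_c\circ q_A$.

This makes $\mathcal G$ a model and $p$ a morphism of models. Initiality gives $s:\mathcal F\to\mathcal G$ with $ps\simeq\mathrm{id}$ as morphisms of models. We have $sA\simeq A^\circ$ and, for every head,

$$se_h\circ(u_{\Theta_h}\otimes1)\simeq u_{B_h}\circ\mathrm{app}_h\circ(1\otimes q_{A_h}).\tag{4}$$

Define a map of spaces

$$\mathrm{nf}:\mathcal F(A,B)\to\mathcal G(\iota A,B^+),\qquad \mathrm{nf}(f)=q_B\circ sf\circ u_A .$$

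Then $p\circ\mathrm{nf}\simeq\mathrm{id}$.

**Normalization fixes nets and their isomorphisms.** Apply Proposition 5 with the arrow base of $\mathcal G$ as target. The maps $u_P$, for primes $P$, extend to a transformation $u:\iota\to si$ of morphisms of bases on $\mathcal R^0$. We prove the following for all $k$.

- $(\mathrm N_k)$ The transformation $u$ extends to $\mathcal R^k$.
- $(\mathrm S_k)$ For every type $A$, we have $q_A\circ s[\![n]\!]\circ u_{\mathrm{fv}\,n}\simeq\langle n\rangle$ as $K_A^k$-families.

We have just shown $(\mathrm N_0)$.

Assume $(\mathrm N_k)$. We prove $(\mathrm S_k)$ by induction on the type. Atoms are immediate, and lists follow by tensoring. For a function prime from $A$ to $B$, consider the family $m=(\Gamma,n,g)$. After uncurrying, the left side of $(\mathrm S_k)$ becomes

$$q_B\circ s[\![n]\!]\circ sig\circ u_{\Gamma+A}\ \simeq\ q_B\circ s[\![n]\!]\circ u_{\mathrm{fv}\,n}\circ\iota g\ \simeq\ \langle n\rangle\circ\iota g .$$

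The first homotopy is $(\mathrm N_k)$. The second is the inductive hypothesis, restricted along the functor $m\mapsto n$. The last expression is the uncurrying of $\langle m\rangle$, as required.

Now assume $(\mathrm S_k)$. By Proposition 5, to prove $(\mathrm N_{k+1})$ it suffices to give a naturality homotopy for the $\Sigma^{k+1}$-family of generators. By (2), (4), $(\mathrm S_k)$ and (3), in that order,

$$\begin{aligned}
si(h,n)\circ(u_{\Theta_h}\otimes u_{\mathrm{fv}\,n})
&\simeq se_h\circ\big(u_{\Theta_h}\otimes(s[\![n]\!]\circ u_{\mathrm{fv}\,n})\big)\\
&\simeq u_{B_h}\circ\mathrm{app}_h\circ\big(1\otimes(q_{A_h}\circ s[\![n]\!]\circ u_{\mathrm{fv}\,n})\big)\\
&\simeq u_{B_h}\circ\mathrm{app}_h\circ(1\otimes\langle n\rangle)\\
&\simeq u_{B_h}\circ\iota(h,n).
\end{aligned}$$

This completes the induction.

Each component of $\mathrm{Net}(A,B)$ involves only labels from some $\Sigma^k$. On that component, $(\mathrm N_k)$ and $(\mathrm S_k)$ give

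$$\mathrm{nf}\big(p(\langle n\rangle\circ\iota f)\big)\simeq q_B\circ s[\![n]\!]\circ sif\circ u_A\simeq\langle n\rangle\circ\iota f$$

as families. Homotopies on different components need no compatibility. So $\mathrm{nf}\circ p\simeq\mathrm{id}$ by Lemma 10. ∎

## 4 Coherence for call-by-value

The symmetries of Section 2.3 come from nodes that use no linear variable. Call a signature *sequential* if $A_h$ has a linear atom among its entries whenever $h$ is a constant or a $\Rightarrow$-prime. Every node then uses a linear variable: either that atom or, for a $\multimap$-prime, the head itself.

**Lemma 11.** *The initial model of a sequential signature is ordinary.*

*Proof.* By Theorem 8, we must show that nets have only trivial automorphisms. We first show that an automorphism of $m\in K^k_C$ which fixes the linear elements of $\mathrm{fv}\,m$ is the identity. We use induction on $k$, and then on the type $C$. Atoms and lists are immediate.

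Let $\phi$ be such an automorphism of $m=(\Gamma,n,g)$. It fixes the linear variables in the source of $g$. We show, along the dependency order, that it fixes each node $v$ and is the identity on its label. Since this holds for earlier nodes, $\phi$ fixes their outputs. It therefore fixes each linear variable used by $v$, and hence the unique use of that variable. There is at least one such use, so $\phi v=v$. The label of $v$ is a generic value of stage $k-1$ whose linear free variables are fixed, so $\phi$ is the identity on it.

Thus $\phi$ fixes all linear variables of $g$, and so all linear elements of $\mathrm{fv}\,n$. By induction on the type, it is the identity on $n$. It now fixes every use in $g$. Since each variable of $\Gamma$ has a use, it fixes $\Gamma$ as well.

The same argument applies to a net $(f,n)$, whose source is fixed by definition. ∎

Freyd categories can be presented as actions of values on computations [20], and the same is true of Freyd bicategories [28, §4]. We take this as the definition in higher dimensions.

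**Definition 12.** A *Freyd ∞-category* is a symmetric monoidal ∞-category $\mathcal V$, a left $\mathcal V$-module $(\mathcal M,\triangleright)$ in ∞-categories, and an object $R\in\mathcal M$ such that $J=(-)\triangleright R$ is essentially surjective. It is

- *cartesian* if $\mathcal V$ is cartesian;
- *closed* if each $\mathcal M(J(-\otimes A),JB)$ is represented by an object $A\rightharpoonup B$;
- *monadic* if it is closed and $\mathcal V$ has all function objects $A\multimap B$.

In the monadic case, $\mathcal M$ is the Kleisli ∞-category of the monad $T=I\rightharpoonup(-)$, and the action is its strength.

We consider four *doctrines*: closed or monadic, each with or without the cartesian condition. Morphisms preserve the function objects. An *effect signature* consists of base types and of operations $JA\to JB$, where $A$ and $B$ are arbitrary types of the doctrine. The *syntactic model* is the initial ordinary model. In the cartesian doctrines it is given by fine-grain call-by-value [21] and by the monadic metalanguage [26].

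**Theorem 13.** *For each of the four doctrines and every effect signature, the syntactic model is initial among all ∞-categorical models.*

*Proof.* We construct an ordinary model $W$ that maps to every model, and then show that an initial model exists and is a retract of $W$.

*An ordinary model.* Take a linear atom for each base type $b$, and two further linear atoms $r$ and $d$. Translate $I$ as the empty list and $\otimes$ as concatenation. In the non-cartesian doctrines, put

$$b^*=b,\qquad(A\rightharpoonup B)^*=(A^*,r)\multimap(B^*,r),\qquad(A\multimap B)^*=A^*\multimap B^* .$$

In the cartesian doctrines, put

$$b^*=(d\Rightarrow b),\qquad(A\rightharpoonup B)^*=(A^*,r)\Rightarrow(B^*,r),$$

and obtain $(A\multimap B)^*$ from $B^*$ by replacing each entry $C\Rightarrow D$ with $(A^*,C)\Rightarrow D$. Translate an operation $JA\to JB$ as a constant $(A^*,r)\to(B^*,r)$.

These constants and the subformulas of translated types form a sequential signature. Let $\mathcal F$ be its initial model. Let $\mathcal V_0$ be the full subcategory on the objects $A^*$, taken in $\mathcal F^c$ for the cartesian doctrines and in $\mathcal F^\ell$ otherwise. It acts on the full subcategory $\mathcal M_0\subseteq\mathcal F^\ell$ of objects $A^*\otimes r$. The translated function types have the required universal properties by Definition 1. So $W=(\mathcal V_0,\mathcal M_0,r)$ is a model, and it is ordinary by Lemma 11.

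*A map to any model.* Given $(\mathcal V,\mathcal M,R)$, form the free commutative $\mathcal V$-algebra on $\mathcal M$ in ∞-categories [23, §3.1.3]:

$$\mathcal T=\coprod_{n\ge0}\mathrm{Sym}^n_{\mathcal V}(\mathcal M)=\mathcal V\sqcup\mathcal M\sqcup\cdots .$$

Its tensor adds degrees and extends both $\otimes$ and $\triangleright$. Let $\mathcal B$ be the base $\mathcal V\to\mathcal T$ in the cartesian doctrines, and $1\to\mathcal T$ otherwise.

In $\mathcal B$, the object $A\rightharpoonup B$ is a function object from $A\otimes R$ to $B\otimes R$. For test objects of degree zero this is its definition. For test objects of positive degree, both mapping spaces are empty. Function objects of $\mathcal V$ are retained for the same reason.

The base $\mathcal{PB}$ has all function objects, and $y$ preserves those of $\mathcal B$. Interpret $b$ by the representable on its given interpretation, $r$ by $yR$, and $d$ by the unit. By induction, $A^*$ is then interpreted by the representable on the interpretation of $A$. Interpret the constants by the given operations. The resulting morphism $\mathcal F\to\mathcal{PB}$ restricts to a morphism $W\to(\mathcal V,\mathcal M,R)$.

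*Initiality.* The ∞-category of models is locally small and complete. To form a limit, take the limits of the $\mathcal V$ and of the $\mathcal M$, and restrict the latter to the essential image of $J$. Function objects exist in the limit, because they are right adjoints preserved by the transition functors [23, 4.7.4.18].

A locally small, complete ∞-category with a weakly initial object has an initial object [27, Proposition 2.3.2]. This object is a retract of $W$, so it is ordinary. It is therefore also initial among ordinary models. ∎

### 4.1 Freyd bicategories and strong pseudomonads

We now pass to the algebraic definitions. As in [28, §4], a *left action* of a monoidal bicategory is the structure of a tricategory with two objects, whose other two hom-bicategories are terminal and empty.

A *2-dimensional model* is Definition 12 read in bicategories. It consists of a symmetric monoidal bicategory $\mathscr V$, a left action on a bicategory $\mathscr B$, and an object $R$. Its universal properties are given by chosen adjoint equivalences of hom-categories. There are two main sources of examples.

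- Let $J:\mathscr V\to\mathscr B$ be a Freyd bicategory with $\mathscr V$ symmetric. It determines a left action with $J\simeq(-)\triangleright I$ [28, §4]. This is a closed model if each $\mathscr B(J(-\otimes A),B)$ is birepresentable.
- A strong pseudomonad on $\mathscr V$ extends the action of $\mathscr V$ on itself to the Kleisli bicategory [29, §7]. This is a monadic model if $\mathscr V$ is symmetric monoidal closed.

**Proposition 14.** *After discarding non-invertible 2-cells, a symmetric monoidal bicategory with a left action is a symmetric monoidal ∞-category with a left module, having the same structural cells.*

The *structural 1-cell expressions* are generated by identities, the structural equivalences of $\otimes$ and $\triangleright$ with their adjoint inverses, evaluations, and the operations of the signature. They are closed under composition, $\otimes$, $\triangleright$ and currying. In the cartesian case we also allow projections, pairing and maps to the unit.

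The *structural 2-cell expressions* are generated from all the associated coherence 2-cells and their inverses, including β and η, by the same operations and vertical composition. As usual, two of them are *parallel* if their sources and targets agree as expressions.

**Theorem 15.** *Fix a doctrine, an effect signature and a 2-dimensional model.*

1. *There is a structure-preserving pair of pseudofunctors from the syntactic model to $(\mathscr V,\mathscr B)$, and the space of such pairs is contractible.*
2. *Any two parallel structural 2-cell expressions denote the same 2-cell.*

Both results are proved in Appendix B. In a Freyd bicategory, these expressions use the left action, and express whiskering on the other side through the symmetry of $\mathscr V$.

## 5 Additive products

Let $\mathcal L$ be the free linear/non-linear adjunction, on any set of atoms, whose linear part has finite products $\mathbin{\&}$ and $\top$. It exists by the proof of Lemma 3, with additional linear primes and projections. Theorem 8 has no finite-dimensional analogue for $\mathcal L$.

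**Theorem 16.** *There is an equivalence*

$$\mathcal L\big(!I,\ \top\otimes(I\mathbin{\&}I)\big)\simeq\Omega^\infty\mathbb S .$$

*In particular, this space of proofs is not $n$-truncated for any $n$.*

On components, the equivalence sends the proof that makes $m$ calls in the left component of the pair, and $n$ in the right, to the integer $m-n$.

*Proof.* Let $S$ be the groupoid of finite sets, which is the free commutative monoid in spaces on one point. Put

$$Q=*\otimes_S(S\times S),$$

with $S$ acting diagonally (cf. Quillen's construction $S^{-1}S$ [11]). This is the cofibre of the diagonal $S\to S\times S$ in commutative monoids. A map from $Q$ to a commutative monoid is a pair of points with a path from their sum to zero, which amounts to an invertible point. So $Q$ is the free grouplike commutative monoid on a point, namely $\Omega^\infty\mathbb S$.

*The comparison map.* Let $U$ be a lax symmetric monoidal functor from $\mathcal L^\ell$ to spaces that preserves finite products, and let $\xi\in UI$. The point $\xi$ gives a map of commutative monoids $S\to UI$, so $U$ lifts to a lax monoidal functor into $S$-modules. We obtain a map

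$$c_U:\ Q\longrightarrow U\top\otimes_SU(I\mathbin{\&}I)\longrightarrow U\big(\top\otimes(I\mathbin{\&}I)\big),$$

natural in $(U,\xi)$.

Put $X=(I\Rightarrow I)$, so that $FX={!I}$ is a commutative comonoid. Take $U=\mathcal L(FX,-)$ and $\xi=e_X$. We show that $c_U$ is an equivalence.

*Gluing.* The co-Kleisli ∞-categories of $X\times(-)$ and $FX\otimes(-)$ form a base $\mathcal L_X$, by the dual of the construction of free modules over a commutative algebra. It has the same objects as $\mathcal L$, and $\mathcal L_X(A,B)=\mathcal L(FX\otimes A,B)$. From this formula and its cartesian counterpart, the canonical morphism $j:\mathcal L\to\mathcal L_X$ preserves function objects and products. There is a generic point $\gamma:1\to jX$, and $f\mapsto jf\circ F\gamma$ is the identification $U\simeq\mathcal L_X(I,j-)$.

Let $BS$ be the one-object symmetric monoidal ∞-category with endomorphisms $S$. By Proposition 5, the base $1\to BS$ is free on one endomorphism $\sigma$ of the unit. Send $\sigma$ to $je_X\circ F\gamma$, and let $\mathcal G$ be the gluing of the resulting morphism to $\mathcal L_X$.

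By Lemma 9, $\mathcal G$ has function objects and finite products, and $p$ preserves them. Lift the atoms using empty presheaves. Initiality then gives $s:\mathcal L\to\mathcal G$ with $ps\simeq j$.

Put $U'=\mathcal G(I,s-)$ and $\xi'=\iota\sigma$. Presheaves on $BS$ with the Day tensor are $S$-modules with $\otimes_S$. By Lemma 9(1), the lift of $U'$ to $S$-modules is $|s-|$, which is strong monoidal and preserves products. Hence $c_{U'}$ is an equivalence.

*The retraction.* Let $t:1\to sX$ be the transpose of $\xi'$. Then $pt\simeq\gamma$, since the two have the same uncurrying. The map $Ft$ is a morphism of commutative comonoids, so we have monoidal transformations

$$U\xrightarrow{\ f\,\mapsto\, sf\circ Ft\ }U'\xrightarrow{\ p\ }\mathcal L_X(I,j-).$$

The first sends $\xi$ to $\xi'$, and their composite is the identification above. Thus $c_U$ is a retract of $c_{U'}$, and so is an equivalence.

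The last assertion holds because infinitely many stable homotopy groups of spheres are nonzero. ∎

## 6 Conclusions

**Summary.** Higher-order languages with effects and resources show three kinds of behaviour. With sequential effects the free model is ordinary, so the usual equational theory of call-by-value can be used in bicategories and ∞-categories without recording derivations. With exponentials or commutative effects the free model is two-dimensional, and its 2-cells are the isomorphisms of nets. With exponentials and additive products it has homotopy in arbitrarily high dimensions.

**Perspectives.** Our theorems assume symmetric or cartesian values. The non-symmetric Freyd bicategories of [28] would need planar versions of Proposition 5 and Lemma 7. We have also taken the effectful operations to be free, and have not treated sum types. Equations between operations, such as those for state, raise a further coherence problem for the equations themselves. Finally, Theorem 16 computes only one space of additive proofs. It would be interesting to know which homotopy types occur in general.

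## A Proofs for Section 2

We prove Proposition 5. The category $\mathbf{Ren}$ is the free ∞-category with finite products on the copyable primes. The groupoid of linear contexts is the free symmetric monoidal ∞-category on the linear primes. Their product is $\mathcal D(\varnothing)$, and is also their coproduct as symmetric monoidal ∞-categories. This proves the first assertion.

Let $D_n(\Sigma)$ be the groupoid of strings of $n$ composable diagrams, where isomorphisms may rename all contexts. These groupoids form a Segal space $D(\Sigma)$, which is a commutative monoid under disjoint union.

Let $\mathbf L$ be the localization from simplicial spaces to ∞-categories. It preserves finite products, and does not change the mapping spaces of a Segal space [30]. So it induces a left adjoint on commutative monoids which commutes with the free commutative monoid functor $\mathbb F$, and $\mathcal D(\Sigma)=\mathbf LD(\Sigma)$. We must show that $\mathbf L$ sends the square

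$$\begin{array}{ccc}
\mathbb F(\Sigma\times\partial\Delta^1)&\longrightarrow&\mathbb F(\Sigma\times\Delta^1)\\
\downarrow&&\downarrow\\
D(\varnothing)&\longrightarrow&D(\Sigma)
\end{array}\tag{5}$$

to a pushout.

### A.1 Linear variables

Suppose first that all primes are linear. As in the approach to properads of [2], we use the fact that each $D_n$ is a free commutative monoid.

An object of $D_n$ amounts to its composite diagram, with node set $V$, together with a chain

$$\varnothing=U_0\subseteq\dots\subseteq U_n=V$$

of down-sets for the dependency order. The context at a down-set $U$ consists of the variables that lie in the source or are outputs of $U$, and are not used in $U$. Every diagram is uniquely a sum of connected ones, where a bare wire counts as connected. So $D_n$ is free on the groupoid of connected diagrams with such a chain.

Let $D^m\subseteq D(\Sigma)$ consist of the simplices whose connected components have at most $m$ nodes. It is a simplicial submonoid, because simplicial operators either keep the composite diagram or cut nodes from it. We have $D^0=D(\varnothing)$ and $\operatorname{colim}_mD^m=D(\Sigma)$.

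For a connected diagram $g$ with $m\ge1$ nodes, let $E_g$ be the nerve of its lattice of down-sets. Let $\partial E_g$ consist of the chains that do not contain both $\varnothing$ and $V$. Slicing $g$ along a chain defines a map $E_g\to D^m$. It is natural in $g$, and sends $\partial E_g$ into $D^{m-1}$. Taking colimits over the groupoid of these $g$ gives a square

$$\begin{array}{ccc}
\mathbb F(\operatorname{colim}_g\partial E_g)&\longrightarrow&\mathbb F(\operatorname{colim}_gE_g)\\
\downarrow&&\downarrow\\
D^{m-1}&\longrightarrow&D^m .
\end{array}$$

This is a pushout. In degree $n$, both horizontal maps freely adjoin the same groupoid, namely that of connected $m$-node diagrams with a chain from $\varnothing$ to $V$.

For $m=1$, the groupoid of diagrams $g$ is $\Sigma$, and the top row is that of (5). It remains to show that $\mathbf L$ inverts $\partial E_g\to E_g$ for $m\ge2$.

Let $P$ be the poset of nonempty proper down-sets of $g$. Since $g$ is connected and has at least two nodes, its set $M$ of minimal nodes belongs to $P$. The natural inclusions

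$$U\supseteq U\cap M\subseteq M$$

lie in $P$, so $P$ is weakly contractible. Hence $P\to P^{\triangleleft}$ is cofinal, and so right anodyne [22, 4.1.3.1 and 4.1.1.3]. The inclusion $\partial E_g\to E_g$ is its pushout-join with $\varnothing\to\Delta^0$. It is therefore inner anodyne [22, 2.1.2.3], and $\mathbf L$ inverts it.

### A.2 Copyable variables

We reduce to the linear case by resolving the operation of copying. For a symmetric operad $O$ in sets, define $D(\Sigma;O)$ like $D(\Sigma)$, but decorate each copyable variable $z$ of each diagram with an element of $O(w^{-1}z)$. Composition of diagrams uses composition in $O$. The terminal operad gives back $D(\Sigma)$. There is a version of (5) for every $O$, natural in $O$, in which one-node diagrams are decorated with units.

Suppose that $O$ is free on a set of operations with given arities. A decoration is then a tree of these operations, whose leaves are the uses of the variable. Let $\Omega$ have a letter $P\to(P,\dots,P)$, with $k$ outputs, for each copyable prime $P$ and each $k$-ary generating operation.

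Then $D(\Sigma;O)$ is the simplicial monoid of purely linear diagrams over $\Sigma\sqcup\Omega$. Indeed, an $\Omega$-node has exactly one input. By acyclicity, the $\Omega$-nodes of a linear diagram therefore form trees, each rooted at a source variable or at an output of a $\Sigma$-node. Apply Section A.1 to $\Omega$ and to $\Sigma\sqcup\Omega$. By cancellation of pushouts, $\mathbf L$ sends the square (5) for $O$ to a pushout.

Now let $O_\bullet$ be the comonad resolution of the terminal operad, for the forgetful functor to $\mathbb N$-indexed sets. Each $O_k$ is free in the above sense. Each simplicial set $O_\bullet(n)$ is contractible, because its augmentation to a point has an extra degeneracy.

The fibres of $D_n(\Sigma;O_\bullet)\to D_n(\Sigma)$ are finite products of these contractible simplicial sets. So the geometric realization of $D(\Sigma;O_\bullet)$ is $D(\Sigma)$, and likewise for the empty alphabet. Realizations of commutative monoids are computed on underlying spaces. Thus (5) is a colimit of squares that $\mathbf L$ sends to pushouts, and the result follows. ∎

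## B Proofs for Section 4

We use two published coherence theorems.

- The free tricategory on a graph is triequivalent to the free category on that graph [12, Chapter 10].
- The free symmetric monoidal bicategory on one object is biequivalent to the groupoid of finite sets [13, §1.3].

### B.1 From bicategories to ∞-categories

*Proof of Proposition 14.* The Duskin nerve [5] identifies bicategories whose 2-cells are invertible with ∞-categories whose mapping spaces are groupoids. The space of functors between two of them is a 2-type. It is the bigroupoid of pseudofunctors, pseudonatural equivalences and modifications.

The definition of a monoidal bicategory is thus a list of points, paths, 2-cells and equations in the spaces $\mathrm{Map}(\mathscr V^n,\mathscr V)$. An adjoint equivalence counts as one path, since its adjoint inverse is a contractible choice. The boundary of each item is formed from earlier items by substitution and pasting.

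Build an ∞-operad by attaching a cell of dimension $0$, $1$, $2$ or $3$ for each item, and then 2-truncating the spaces of operations. Call it $\mathcal O_{\rm mon}$. By construction, an $\mathcal O_{\rm mon}$-algebra structure on $\mathscr V$ is a monoidal structure in the algebraic sense. Attaching further cells gives $\mathcal O_{\rm sym}$ for symmetric monoidal bicategories, and a two-coloured operad $\mathcal O_{\rm act}$ for actions.

These three operads map compatibly to the ordinary operads for monoids, commutative monoids, and monoids with a left module. We claim that the three maps are equivalences.

For each operad $\mathcal O$, let $A$ be its free algebra on one object of each colour. Let $A_0$ be the corresponding free algebra in spaces for the ordinary operad. Both are disjoint unions of homotopy orbits of spaces of operations by symmetric groups. So $A$ is a 2-type, and it suffices to show that $A\to A_0$ is an equivalence.

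Let $T$ be the syntactically free monoidal bicategory, symmetric monoidal bicategory, or two-object tricategory on the same generators. In the last case, regard $T$ as the action of one hom-bicategory on another. Its strict universal property gives a strict morphism $T\to A$, which is in particular a morphism of $\mathcal O$-algebras. This morphism has a section, because $A$ is free. It also has a left inverse, because the composite $T\to A_0$ is an equivalence by the coherence theorems above. Hence $T\to A$ and $A\to A_0$ are equivalences, proving the claim.

A symmetric monoidal bicategory with an action is an $\mathcal O_{\rm sym}$-algebra and an $\mathcal O_{\rm act}$-algebra with the same underlying $\mathcal O_{\rm mon}$-algebra. By the claim, it is a commutative algebra in ∞-categories with a left module. ∎

### B.2 The coherence theorem

*Proof of Theorem 15.* Equivalences of hom-categories restrict to their maximal subgroupoids. So discarding non-invertible 2-cells keeps the universal properties and all structural cells. Part 1 follows from Proposition 14 and Theorem 13.

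For part 2, let $H$ be the resulting morphism. Write $\bar t$ for the value of an expression in the syntactic model, and $[\![t]\!]$ for its value in the 2-dimensional model. By induction on expressions we construct equivalences $\varepsilon_A:H\bar A\to[\![A]\!]$ and invertible 2-cells

$$\theta_t:[\![t]\!]\circ\varepsilon_A\Rightarrow\varepsilon_B\circ H\bar t\qquad(t:A\to B)$$

such that

$$\theta_{t'}\cdot([\![\tau]\!]\,\varepsilon_A)=\theta_t\qquad\text{for every structural }\tau:t\Rightarrow t'.\tag{6}$$

Here $\bar t=\bar t'$ and $\bar\tau$ is an identity, because the syntactic model is ordinary.

As a morphism of algebras for the operads of Section B.1, $H$ carries one datum for each generating cell. It commutes with $\otimes$, $I$ and $\triangleright$ up to pseudonatural equivalences. It commutes with the structural 1-cells up to invertible modifications, and satisfies the corresponding equation for each structural 2-cell. As a morphism of models, it also preserves $R$, the evaluations and the operations up to specified equivalences. Together with pseudofunctoriality, these data supply $\varepsilon$, $\theta$ and (6) for all constructors except those defined by a universal property.

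Consider a curried expression $\Lambda t$. Uncurrying is fully faithful, so there is a unique $\theta_{\Lambda t}$ for which (6) holds at $\beta_t$. Equation (6) for $\Lambda\tau$ and for $\eta$ may be checked after uncurrying. It then follows from the naturality of $\beta$ and from a triangle law, respectively. Pairing, maps to a terminal unit, and adjoint inverses are also given by adjoint equivalences of hom-categories, and the same argument applies to them.

Finally, (6) determines $[\![\tau]\!]\,\varepsilon_A$ from the source and target of $\tau$. Since $\varepsilon_A$ is an equivalence, it determines $[\![\tau]\!]$. ∎
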